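# A short proof that symmetries of the poset of abelian ideals come from the Dynkin diagram

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cellini, Möseneder Frajria and Papi proved that, outside type $C_3$, the poset of abelian ideals of a Borel subalgebra of a complex simple Lie algebra has the same automorphism group as the Dynkin diagram. We give a short proof inside the finite root system. One positivity argument, the same in all types, shows that an automorphism is determined by its action on a small rooted tree. In types $D$ and $E$ this tree is the extended Dynkin diagram. In the other types it has at most two branches, and it suffices to compare their lengths.

## 1. Introduction

Let $\mathfrak g$ be a finite-dimensional complex simple Lie algebra with Borel subalgebra $\mathfrak b$ and simple roots $\Pi$. Let $\mathfrak{Ab}$ be the set of abelian ideals of $\mathfrak b$, ordered by inclusion. The group $\operatorname{Aut}(\Pi)$ of automorphisms of the Dynkin diagram acts on $\mathfrak{Ab}$.

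**Theorem.** *If $\mathfrak g$ is not of type $C_3$, the natural map $\operatorname{Aut}(\Pi)\to\operatorname{Aut}(\mathfrak{Ab})$ is an isomorphism. In type $C_3$, $\operatorname{Aut}(\Pi)$ is trivial and $\operatorname{Aut}(\mathfrak{Ab})$ has order $2$.*

**Previous work.** Suter [S, §6] determined the symmetries of the undirected Hasse graph of $\mathfrak{Ab}$ and found the extra symmetry in type $C_3$. The theorem above is the main result of Cellini, Möseneder Frajria and Papi [CMP, §5], whose proof is the simplest previous one that I know. It uses Peterson's encoding of abelian ideals by elements of the affine Weyl group, Matsumoto's theorem, and a description of forbidden subwords. It then carries out two long case analyses of reduced words, with inspections of the Hasse diagrams in types $A_3$, $C_2$, $D_4$ and $F_4$.

**What is new.** The contribution of this paper is the proof. It uses no affine Weyl group, no reduced words and no earlier theorem about abelian ideals. Its core is Lemma 1, on roots with the same covers, which is proved without any distinction of types or root lengths. The classification of root systems enters only afterwards, to write down a tree $T$ with at most $2\operatorname{rank}\mathfrak g$ vertices.

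Three ideas are borrowed. Singling out the ideals whose subideals form a chain, and treating the others by induction, follows the outline of [CMP], where these ideals appear as the elements with a unique reduced word. Passing to join-irreducible elements is Birkhoff's classical device. The resulting *commutative roots* were introduced by Panyushev [P].

## 2. Preliminaries

Let $\Delta^+$ be the set of positive roots with respect to a Cartan subalgebra $\mathfrak h\subset\mathfrak b$, and let $\theta$ be the highest root. Let $(\cdot,\cdot)$ be an invariant inner product, and put $\xi^\vee=2\xi/(\xi,\xi)$. Write $\xi\le\eta$ if $\eta-\xi$ is a nonnegative combination of simple roots. The *height* of a vector is the sum of its coefficients in the basis $\Pi$. A *cover* of $\xi\in\Delta^+$ always means an upper cover, that is, a minimal root $\eta>\xi$.

We use three standard facts about distinct positive roots $\xi,\eta$.

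* **(R1)** If $(\xi,\eta)<0$, then $\xi+\eta$ is a root. If $(\xi,\eta)>0$, then $\xi-\eta$ is a root.
* **(R2)** If $\xi-\eta$ is a root and $\xi+\eta$ is not, then $(\xi,\eta^\vee)\ge1$.
* **(R3)** $\eta$ is a cover of $\xi$ if and only if $\eta-\xi\in\Pi$.

Fact (R1) is [H, §9.4]. In (R2), the integer $(\xi,\eta^\vee)$ is nonnegative by (R1). If it were $0$, the reflection in $\eta$ would send $\xi-\eta$ to $\xi+\eta$.

For the nontrivial direction of (R3), let $\eta$ be a cover of $\xi$. Since $(\eta-\xi,\eta-\xi)>0$, some simple root $\beta$ occurring in $\eta-\xi$ has $(\eta-\xi,\beta)>0$. By (R1), $\eta-\beta$ or $\xi+\beta$ is a root. Both vectors lie between $\xi$ and $\eta$, so $\eta=\xi+\beta$.

An ideal of $\mathfrak b$ is a sum of root spaces and a subspace of $\mathfrak h$. If it contains some $0\neq h\in\mathfrak h$, it contains a root space $\mathfrak g_\xi=[h,\mathfrak g_\xi]$ and is not abelian. Also, $[\mathfrak g_\xi,\mathfrak g_\eta]=\mathfrak g_{\xi+\eta}$ whenever $\xi+\eta$ is a root. We may therefore identify $\mathfrak{Ab}$ with the family of upper sets of $\Delta^+$ in which no two elements sum to a root.

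For $\gamma\in\Delta^+$, put $I(\gamma)=\{\xi\in\Delta^+:\xi\ge\gamma\}$. Define
$$
\mathcal C=\{\gamma\in\Delta^+: I(\gamma)\in\mathfrak{Ab}\},\qquad
T=\{\gamma\in\mathcal C: I(\gamma)\text{ is a chain}\}.
$$
The roots in $\mathcal C$ are called *commutative*. Both $\mathcal C$ and $T$ are upper sets of $\Delta^+$. Each element of $T\setminus\{\theta\}$ has exactly one cover, so $T$ is a tree rooted at $\theta$.

## 3. An automorphism is determined by its action on the tree

**Lemma 1.** *If two distinct commutative roots $\gamma,\gamma'$ have the same covers, then $\gamma\in T$.*

*Proof.* Suppose that $I(\gamma)$ is not a chain. Ascend from $\gamma$ by covers, and let $\nu\ge\gamma$ be the first root that has two distinct covers $\zeta,\zeta'$.

If $\nu=\gamma$, then by (R3) both $\gamma$ and $\gamma'$ equal the coefficientwise minimum of $\zeta$ and $\zeta'$, which is absurd. So $\gamma$ and $\gamma'$ have a single cover $\mu\le\nu$, and $\nu$ is the only root of its height in $I(\gamma)\cup I(\gamma')$.

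```
    ζ   ζ'
     \ /
      ν
      :      (a chain; possibly μ = ν)
      μ
     / \
    γ   γ'
```

Put
$$x=\gamma^\vee+\gamma'^\vee,\qquad y=\zeta^\vee+\zeta'^\vee .$$
The vectors $\gamma-\gamma'$ and $\zeta-\zeta'$ have height $0$ and are not roots. Thus $(\gamma,\gamma')\le0$ and $(\zeta,\zeta')\le0$ by (R1). Since $I(\gamma)$ and $I(\gamma')$ are abelian, (R2) applies to $\mu$ with each of $\gamma,\gamma'$, and to $\nu$ with each of $\zeta,\zeta'$. Hence
$$
(x,\gamma),\,(x,\gamma')\le 2\le(x,\mu),\qquad
(y,\zeta),\,(y,\zeta')\le 2\le(y,\nu). \tag{1}
$$

Let $S$ be the set of simple roots occurring in at least one of the four differences $\zeta-\gamma$, $\zeta-\gamma'$, $\zeta'-\gamma$, $\zeta'-\gamma'$. We claim that
$$
(y,\beta)\le 0\le(x,\beta)\qquad\text{for all }\beta\in S. \tag{2}
$$

*The inequality for $x$.* If $\beta$ is $\mu-\gamma$ or $\mu-\gamma'$, use (1). Otherwise neither $\gamma+\beta$ nor $\gamma'+\beta$ is a root, and (R1) gives $(x,\beta)\ge0$.

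*The inequality for $y$.* If $\beta$ is $\zeta-\nu$ or $\zeta'-\nu$, use (1). Otherwise $\beta$ occurs in $\nu-\gamma$ or in $\nu-\gamma'$. Then $\zeta-\beta$ and $\zeta'-\beta$ lie above $\gamma$ or $\gamma'$, have the height of $\nu$, and differ from $\nu$. So neither is a root, and (R1) gives $(y,\beta)\le0$.

Now rescale $x$ and $y$ by positive factors to obtain a convex combination $p$ of $\gamma,\gamma'$ and a convex combination $q$ of $\zeta,\zeta'$. Then $q-p$ is a convex combination of the four differences, so it is a nonzero, nonnegative combination of $S$. By (2), $(q-p,\beta)\le0$ for every $\beta\in S$. Therefore $(q-p,q-p)\le0$, a contradiction. ∎

**Proposition 2.** *Every $F\in\operatorname{Aut}(\mathfrak{Ab})$ induces an automorphism $f$ of the poset $\mathcal C$, defined by $F(I(\gamma))=I(f(\gamma))$. The map $F\mapsto f|_T$ is an injective homomorphism $\operatorname{Aut}(\mathfrak{Ab})\to\operatorname{Aut}(T)$.*

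*Proof.* The elements of $\mathfrak{Ab}$ immediately below $I$ are the sets $I\setminus\{\xi\}$ with $\xi$ minimal in $I$. So the ideals $I(\gamma)$, $\gamma\in\mathcal C$, are exactly the elements of $\mathfrak{Ab}$ with a single element immediately below them. Hence $F$ permutes them, which defines $f\in\operatorname{Aut}(\mathcal C)$. Clearly $f$ preserves $T$, and $F\mapsto f|_T$ is a homomorphism. Since $\gamma\in I$ is equivalent to $I(\gamma)\subseteq I$, we have $F(I)=f(I)$ for all $I\in\mathfrak{Ab}$.

If $F\ne\mathrm{id}$, let $\gamma$ be a maximal root moved by $f$. Its covers are fixed by $f$, so $\gamma$ and $f(\gamma)$ have the same covers. By Lemma 1, $\gamma\in T$. Thus $f|_T\neq\mathrm{id}$. ∎

## 4. The tree, and the proof of the theorem

We now have homomorphisms
$$
\operatorname{Aut}(\Pi)\longrightarrow\operatorname{Aut}(\mathfrak{Ab})\hookrightarrow\operatorname{Aut}(T).
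$$
If the composite is bijective, both maps are isomorphisms. We compute $T$ and check that this happens outside type $C_3$.

We use the coordinates and numbering of [B, Plates I–IX]. Let $M_i$ be the set of positive roots with the same $\alpha_i$-coefficient as $\theta$. It is an abelian ideal, since that coefficient is the largest possible.

### Types $D$ and $E$

Normalize $(\xi,\xi)=2$ for all roots. The extra node of the extended Dynkin diagram has a single neighbour $\alpha_*$. That is, $(\theta,\alpha_*)=1$, and $\theta$ is orthogonal to the other simple roots.

For $J\subseteq\Pi$, put $\sigma_J=\sum_{\beta\in J}\beta$. If $J$ is nonempty, then
$$
\theta-\sigma_J\in\Delta^+\iff J\text{ is connected and contains }\alpha_*. \tag{3}
$$
Indeed, the Dynkin diagram is a tree, so $(\sigma_J,\sigma_J)=2c$, where $c$ is the number of components of $J$. If $\theta-\sigma_J$ is a root, computing its length gives $c=(\theta,\sigma_J)$. Thus $c=1$ and $\alpha_*\in J$. Conversely, if $J$ is connected, then $\sigma_J$ is a root: add one node at a time and use (R1). If also $\alpha_*\in J$, then $(\theta,\sigma_J)=1$, and (R1) applies again.

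For $\alpha\in\Pi$, let $P(\alpha)$ be the path from $\alpha_*$ to $\alpha$, ends included, and put $t_\alpha=\theta-\sigma_{P(\alpha)}$. By (3),
$$I(t_\alpha)=\{\theta\}\cup\{t_\beta:\beta\in P(\alpha)\}.$$
This is a chain. Two distinct members differ by a root, so their inner product is $1$ and their sum is too long to be a root. Hence $t_\alpha\in T$.

We show by downward induction that every $\gamma\in T\setminus\{\theta\}$ has this form. If its cover is $\theta$, then $\gamma=t_{\alpha_*}$ by (3). Otherwise $\gamma=t_\alpha-\beta$ with $\alpha,\beta\in\Pi$, and then $(t_\alpha,\beta)=1$. A node $\beta'\in P(\alpha)$ has $k\le2$ neighbours on the path from the extra node to $\alpha$, and $(t_\alpha,\beta')=k-2\le0$. So $\beta\notin P(\alpha)$. By (3), $P(\alpha)\cup\{\beta\}$ is connected, and therefore contains $P(\beta)$. Thus $t_\beta\ge\gamma$, while $t_\beta\not\ge t_\alpha$. As $t_\alpha$ is the only cover of $\gamma$, we get $\gamma=t_\beta$.

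So $T$ is the extended Dynkin diagram, rooted at the extra node. Its automorphisms are the maps $t_\alpha\mapsto t_{g(\alpha)}$, where $g\in\operatorname{Aut}(\Pi)$ fixes $\alpha_*$. Every $g\in\operatorname{Aut}(\Pi)$ fixes $\theta$, hence $\alpha_*$, and acts on $T$ in this way. The composite is therefore bijective.

### Type $A_n$

The ideals $M_1=\{e_1-e_j\}$ and $M_n=\{e_i-e_{n+1}\}$ are chains. Any other positive root $e_i-e_j$ has two covers, $e_{i-1}-e_j$ and $e_i-e_{j+1}$. So $T=M_1\cup M_n$ consists of two branches of $n-1$ elements below $\theta$. For $n\ge2$, its only nontrivial automorphism exchanges the branches, as does the flip of the Dynkin diagram. For $n=1$ both groups are trivial.

### Types $B$, $C$, $F$, $G$

Here $\operatorname{Aut}(\Pi)$ is trivial. So is $\operatorname{Aut}(T)$ whenever $T$ is a chain, or forks just once into two branches of different sizes.

**$B_n$, $n\ge3$.** The ideal $M_1$ is the chain
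$$e_1+e_2>\dots>e_1+e_n>e_1>e_1-e_n>\dots>e_1-e_2 .$$
The set $I(e_2+e_3)=\{e_1+e_2,\,e_1+e_3,\,e_2+e_3\}$ is also an abelian chain. Every other positive root is $\le e_2+e_4$, which has the two covers $e_1+e_4$ and $e_2+e_3$ (read $e_4=0$ if $n=3$). So $T=M_1\cup\{e_2+e_3\}$. It forks at $e_1+e_3$ into branches of sizes $1$ and $2n-3>1$.

**$C_n$, $n\ge2$** (including $B_2=C_2$). For $i<j$, the root $e_i-e_j$ is not commutative, because it lies below $e_i+e_j$ and their sum is a root. So $\mathcal C=M_n=\{e_i+e_j:i\le j\}$. The roots of the chain $2e_1>e_1+e_2>\dots>e_1+e_n$ lie in $T$. So does $2e_2$, whose only cover is $e_1+e_2$. Any other root of $\mathcal C$ is $\le e_2+e_3$, which has the two covers $e_1+e_3$ and $2e_2$. So $T$ is a chain for $n=2$. For $n\geq3$ it forks at $e_1+e_2$ into branches of sizes $1$ and $n-2$, which are equal only when $n=3$.

**$F_4$.** Write roots by their coefficients in $\Pi$. The ideal $M_4$ is the chain
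$$2342>1342>1242>1232>1222>1122>0122 .$$
The root $1231$ has the single cover $1232$. It is commutative because its height exceeds half that of $\theta$. Every other positive root is $\le1221$, which has the two covers $1222$ and $1231$. So $T=M_4\cup\{1231\}$. It forks at $1232$ into branches of sizes $1$ and $3$.

**$G_2$.** Neither simple root is commutative, since $(\alpha_1+\alpha_2)+(2\alpha_1+\alpha_2)=\theta$. The other positive roots form a chain, so $T$ is a chain.

This proves the theorem outside type $C_3$.

### The exception

In type $C_3$, the group $\operatorname{Aut}(T)$ has order $2$, so $|\operatorname{Aut}(\mathfrak{Ab})|\le2$. The poset $\mathcal C$ is
$$2e_1>e_1+e_2>\{\,2e_2,\ e_1+e_3\,\}>e_2+e_3>2e_3 .$$
Since $\mathcal C=M_3$ is abelian, $\mathfrak{Ab}$ consists of all upper sets of $\mathcal C$. Exchanging the two incomparable middle roots therefore gives a nontrivial automorphism of $\mathfrak{Ab}$. This completes the proof. ∎
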